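\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]

\title{A Short Proof of Musin's Theorem on Bounds for Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musin showed that Delsarte's linear programming bound for codes in a 2-point-homogeneous space can be computed by semidefinite programming in the power sums of the distances. We give a short self-contained proof of this theorem, in every degree and for both the primal and the dual linear program. The proof uses only the first-order condition at a minimum, once for a polynomial and once for a distance distribution.
\end{abstract}

\section{Introduction}

Delsarte's method bounds the size of a code by a linear program (LP) whose unknown is the distance distribution \cite{Del,DGS,KL}. When the admissible distances fill an interval $[a,b]$, there are infinitely many unknowns.

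Musin \cite{Mus} replaced the distribution by its first $2m-1$ power sums and obtained a finite semidefinite program, called $SDP_0$. His main theorem \cite[Theorems 4.1, 4.2 and the remark following them]{Mus} says that this program bounds the size of a code and that nothing is lost: its value is the LP bound of degree $2m-1$.

The argument in \cite{Mus} first studies the convex body defined by the semidefinite constraint, and then separates it from a cone. It asserts without proof that an affine function is negative on this body exactly when the corresponding polynomial is negative on $[a,b]$. That assertion is the difficult point, and there are two standard ways to supply it. The first is the weak form of the Markov--Luk\'acs theorem \cite[Proposition 3.2]{Sch}. One factors a nonnegative polynomial by the fundamental theorem of algebra, represents each kind of factor by weighted sums of squares, and multiplies the representations while controlling their degrees. The second is to construct a quadrature formula from the Hankel matrices, by orthogonal polynomials or the spectral theorem, with due care for singular matrices (see \cite{GW,CF}).

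In this paper we place $SDP_0$ directly between the primal and the dual linear programs. The difficult point is settled by subtracting the minimum of a polynomial and dividing by the factor that appears. We need no complex roots, eigenvalues or semidefinite duality, and no information about the convex body. Singular matrices need no separate treatment. The equality of the two linear programs, which is taken for granted in \cite{Mus}, is also proved.

The individual devices are classical, and our contribution is the short proof assembled from them. The products used in Section 3 go back to the description of extreme nonnegative polynomials by Karlin and Shapley \cite{KS}. Induction by subtracting the minimum is known on the real line, where it underlies an algorithm of Schweighofer \cite[Section 3.1]{MSS}. Step 3 of Section 4 is the nearest-point argument familiar from the minimax theorem \cite{NM}.

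Section 2 states the linear programs. Section 3 proves the positivity theorem that we need. Section 4 defines $SDP_0$ and proves Musin's theorem. Section 5 gives three illustrations. The extended programs of \cite{Mus} and its computer calculations for one-sided kissing numbers are not treated here.

\section{The linear programming bounds}

We keep the notation of \cite{Mus}. Let ${\bf M}$ be a compact, possibly finite, 2-point-homogeneous space. Let $\tau(u,v)$ be the usual function of the distance on ${\bf M}$, and let $T$ be its range. For example, $\tau$ is the inner product on a sphere and the Hamming distance on ${\bf F}_2^n$. As in \cite{Mus}, we assume that the zonal spherical function $\Phi_k(t)$ is a polynomial of degree $k$, with $\Phi_k(\tau(u,u))=1$. If there are only finitely many $\Phi_k$, the missing indices are omitted everywhere below.

The space enters only through the following standard inequality.

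\begin{theorem}[\cite{Del,DGS,KL}]
If $C\subset{\bf M}$ is finite, then $\sum_{u,v\in C}\Phi_k(\tau(u,v))\ge0$ for every $k$.
\end{theorem}

Fix real numbers $a<b$ and put $S=T\cap[a,b]$. An {\em $S$-code} is a finite set $C\subset{\bf M}$ with $\tau(u,v)\in S$ for all distinct $u,v\in C$. We write $A({\bf M},S)$ for the supremum of the sizes of $S$-codes.

By a {\em distribution} $\alpha$ we mean finitely many points $t_i\in[a,b]$ with weights $\alpha_i\ge0$. We put $\alpha(g)=\sum_i\alpha_i\,g(t_i)$ and call $\alpha(1)$ the {\em mass} of $\alpha$. The linear programs of degree $N$ are the following.

\medskip

\noindent{\em Primal problem:} Maximize the mass of a distribution $\alpha$ subject to
$$
\alpha(\Phi_k)\ge-1,\quad k=1,\ldots,N.
$$

\noindent{\em Dual problem:} Minimize $f_1+\ldots+f_N$ subject to
$$
f_1,\ldots,f_N\ge0,\qquad \sum_{k=1}^N f_k\Phi_k(t)\le-1\ \mbox{ for all }\ t\in[a,b].
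$$

Denote the supremum in the first problem by $P_N$ and the infimum in the second by $D_N$, with $\inf\emptyset=\infty$. The sequence $D_N$ is nonincreasing, and the LP bound with no restriction on the degree is
$$
LP(\Phi,[a,b]):=1+\inf_N D_N.
$$

Given a nonempty $S$-code $C$, put weight $1/|C|$ at $\tau(u,v)$ for each ordered pair of distinct $u,v\in C$. This distribution has mass $|C|-1$, and it is feasible by Theorem 2.1. Hence
$$
A({\bf M},S)\le 1+P_N. \eqno (1)
$$

\section{A positivity theorem}

Let $m\ge1$, let $x=(x_1,\ldots,x_{2m-1})$ be any real vector, and put $x_0=1$. Musin's matrix $\bar H_m(x,[a,b])$ is block diagonal, with the three blocks
$$
(x_{i+j}),\qquad (x_{i+j+1}-a\,x_{i+j}),\qquad (b\,x_{i+j}-x_{i+j+1}),\qquad 0\le i,j<m.
$$
Define a linear functional $L=L_x$ on the real polynomials of degree less than $2m$ by $L(t^d)=x_d$. Evaluating the three quadratic forms at the coefficient vector of a polynomial $p$, we see that $\bar H_m(x,[a,b])\succeq0$ means
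$$
L(p^2)\ge0,\quad L((t-a)p^2)\ge0,\quad L((b-t)p^2)\ge0\quad\mbox{ for }\ \deg p<m. \eqno (2)
$$

\begin{theorem}
Suppose that $(2)$ holds. Then $L(g)\ge0$ for every polynomial $g$ of degree less than $2m$ that is nonnegative on $[a,b]$.
\end{theorem}

\begin{proof}
Call a polynomial {\em elementary} if it is a product, possibly empty, of factors of the forms $t-a$, $b-t$ and $(t-c)^2$ with $c$ real.

Let $w$ be elementary with $\deg w<2m$. If $\deg w$ is odd, exactly one of the two linear factors occurs an odd number of times. So $w$ is $(t-a)p^2$ or $(b-t)p^2$, and $L(w)\ge0$ by $(2)$. If $\deg w$ is even, the odd case applies to $(t-a)w$ and $(b-t)w$. Their sum is $(b-a)w$, so again $L(w)\ge0$.

It remains to show that a polynomial $g$ which is nonnegative on $[a,b]$ is a nonnegative combination of elementary polynomials of degree at most $\deg g$. This is clear for constants. Otherwise, let $c$ be a point where $g$ attains its minimum on $[a,b]$. Since $g'(c)=0$ if $c$ is an interior point, there is a polynomial $h$ such that
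$$
g=g(c)+v\,h,\qquad
v=\begin{cases} t-a, & c=a,\\ b-t, & c=b,\\ (t-c)^2, & a<c<b.\end{cases}
$$
On $[a,b]\setminus\{c\}$ we have $v>0$ and $vh\ge0$. By continuity, $h\ge0$ on all of $[a,b]$. Since $g(c)\ge0$ and $\deg h=\deg g-\deg v$, induction on the degree completes the proof.
\end{proof}

\section{Equality of the $LP$ and $SDP_0$ bounds}

In this section $N=2m-1$. Note that $L_x(\Phi_k)$ is the affine function of $x$ obtained from $\Phi_k$ by writing $x_d$ in place of $t^d$. Thus Musin's program reads as follows.

\medskip

\noindent{\em $SDP_0$ Problem:} Minimize $y$ over real $y,x_1,\ldots,x_N$ subject to
$$
\bar H_m(x,[a,b])\succeq0,\qquad y+L_x(\Phi_k)\ge0,\quad k=1,\ldots,N.
$$

The problem is feasible: take $x_d=a^d$ and $y$ large. Let $y^*$ be its infimum. Put $B=1/y^*$ if $y^*>0$, and $B=\infty$ otherwise. Musin's bound is
$$
SDP_0(\Phi,[a,b],m):=1+B,
$$
and $SDP_0(\Phi,[a,b])$ is the infimum of these bounds over $m$. We show that
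$$
P_N\le B\le D_N\le P_N.
$$

\medskip

\noindent{\bf Step 1:} $P_N\le B$.

Let $\alpha$ be a feasible distribution of mass $A>0$, and put $x_d=\alpha(t^d)/A$. Then $L_x=\alpha/A$, so $(2)$ holds and $L_x(\Phi_k)\ge-1/A$. Hence $y^*\le1/A$, which gives $A\le B$.

\medskip

\noindent{\bf Step 2:} $B\le D_N$.

Let $(f_k)$ be feasible for the dual problem; then $\sum f_k>0$. For every $(y,x)$ feasible for $SDP_0$, Theorem 3.1 gives
$$
0\le L_x\Big(-1-\sum f_k\Phi_k\Big)\le-1+y\sum f_k.
$$
Hence $y^*\ge1/\sum f_k$, which gives $B\le\sum f_k$.

\medskip

\noindent{\bf Step 3:} $D_N\le P_N$.

Fix a real number $A$ with $0<A\le D_N$. We find a feasible distribution of mass $A$. As $\alpha$ runs over all distributions of this mass, the vectors $(\alpha(\Phi_1),\ldots,\alpha(\Phi_N))$ fill the convex hull of a compact curve in ${\bf R}^N$, which is compact. So we may choose $\alpha$ to minimize
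$$
f_1^2+\ldots+f_N^2,\quad\mbox{ where }\ f_k:=\max\{0,\,-1-\alpha(\Phi_k)\}.
$$
For $t\in[a,b]$, replace $\alpha$ by $(1-\varepsilon)\alpha+\varepsilon A\delta_t$, where $\delta_t$ is the unit weight at $t$. The right derivative of the sum at $\varepsilon=0$ equals $2\sum f_k\,(\alpha(\Phi_k)-A\Phi_k(t))$, and it must be nonnegative. Since $\alpha(\Phi_k)=-1-f_k$ whenever $f_k>0$, we obtain
$$
A\sum f_k\Phi_k(t)\le\sum f_k\,\alpha(\Phi_k)=-\sigma,\quad\mbox{ where }\ \sigma:=\sum (f_k+f_k^2).
$$
If some $f_k$ were positive, the numbers $Af_k/\sigma$ would be feasible for the dual problem, with sum less than $A\le D_N$. This is impossible. So all $f_k$ vanish, and $\alpha$ is feasible.

\medskip

Together with $(1)$, the three steps give Musin's theorem:

\begin{theorem}
For every $m\ge1$,
$$
A({\bf M},S)\le SDP_0(\Phi,[a,b],m)=1+P_{2m-1}=1+D_{2m-1}.
$$
In particular, $SDP_0(\Phi,[a,b])=LP(\Phi,[a,b])$.
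\end{theorem}

When $D_N$ is finite we may take $A=D_N$ in Step 3. Then Step 1 shows that the infimum $y^*$ is attained.

\medskip

\noindent{\bf Remark.} Step 3 concerns only the two linear programs. If their values are assumed to agree, as they are in the definition of the LP bound in \cite{Mus}, then Theorem 3.1 and Steps 1 and 2 are the whole proof. For duality in Delsarte's problem with infinitely many constraints, see \cite{AB,BFG}.

The three steps apply unchanged to any finite family of polynomials of degree less than $2m$. In particular, the LP bound of any degree $N$, even or odd, is obtained by taking $m=\lceil (N+1)/2\rceil$ and keeping the constraints with $k\le N$.

\section{Examples}

\noindent{\bf 1.} For the kissing number in eight dimensions, $[a,b]=[-1,1/2]$ and $\Phi_k$ is the Gegenbauer polynomial $G_k^{(8)}$. Up to a constant factor, the polynomial of Levenshtein \cite{Lev} and of Odlyzko and Sloane \cite{OS} is the single elementary polynomial $w=(t+1)(\frac12-t)\,t^2(t+\frac12)^2$. Its expansion is
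$$
-\tfrac{320}{3}\,w=1+8\Phi_1+25\Phi_2+52\Phi_3+\tfrac{133}{2}\Phi_4+60\Phi_5+\tfrac{55}{2}\Phi_6.
$$
For $m\ge4$, the inequality $L_x(w)\ge0$ therefore gives $y\ge1/239$. The 240 normalized roots of $E_8$ attain this value, so the $SDP_0$ bound is 240 for all $m\ge4$, as reported in \cite{Mus}.

\medskip

\noindent{\bf 2.} In a finite space the linear programs must be taken over $[a,b]$, as the notation $LP(\Phi,[a,b])$ indicates, rather than over the finite set $S$. For ${\bf F}_2^n$ we have $\Phi_1(t)=1-2t/n$. If $m=1$ and $n/2<a<b=n$, then $y^*=2a/n-1$, and the bound is $2a/(2a-n)$. This number changes as $a$ moves between consecutive integers, although $S$ does not.

\medskip

\noindent{\bf 3.} The classical description of the convex body \cite{KS} also follows from the proof. Suppose that $\bar H_m(x,[a,b])\succeq0$, and replace the $\Phi_k$ by the polynomials $-1\pm(t^d-x_d)$, $1\le d<2m$. The point $(1,x)$ is feasible, so $B\ge1$. Steps 2 and 3 now produce a feasible distribution $\alpha$ of mass 1, and its feasibility means that $\alpha(t^d)=x_d$ for all $d<2m$. The converse is immediate from $(2)$. Thus $\bar H_m\succeq0$ defines exactly the convex hull of the curve $(t,t^2,\ldots,t^{2m-1})$, $a\le t\le b$.

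\end{document}
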